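\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\setenumerate[0]{label=\textbf{(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{definition}{Definition}
\allowdisplaybreaks

\title{The Engelbert--Schmidt theorem for L\'evy noise, and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weak existence and uniqueness for the scalar equation
\[
\ddd Z_t=\sigma(Z_{t-})\dd X_t
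\]
with measurable $\sigma\ge0$ have been characterised for Brownian and for stable drivers, whose scaling property turns the equation into a time-change. We obtain necessary and sufficient conditions without exact scaling. They cover every L\'evy process with a Gaussian part and a large class of processes with stable small-time behaviour, and they need no regularity of the L\'evy measure. Among processes with a Gaussian part we determine exactly those for which the classical Engelbert--Schmidt integral test remains correct. Coefficients bounded away from zero and infinity give a well-posed equation whenever $X$ has a non-zero small-time scaling limit. We also show that the theory does not extend to all L\'evy processes. For every $\alpha\in(0,2)$, uniqueness in law fails for some subordinate Brownian motion with L\'evy density comparable to the $\alpha$-stable one and some positive coefficient taking four values. For another symmetric driver, a positive coefficient taking two values admits no weak solution.
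\end{abstract}

\section{Introduction}

In one dimension, driftless Brownian equations can be solved in law without any continuity of the coefficient. This article asks how much of that survives for
\begin{equation}\label{sde}
\ddd Z_t=\sigma(Z_{t-})\dd X_t,\qquad Z_0=z\in\R,
\end{equation}
when $X$ is a real L\'evy process and $\sigma:\R\to[0,\infty)$ is a Borel function. Put $N(\sigma)=\{\sigma=0\}$ and
\[
\II(\sigma,\alpha)=\Big\{x\in\R:\int_{x-r}^{x+r}\sigma(y)^{-\alpha}\dd y=\infty\text{ for all }r>0\Big\}.
\]
For Brownian $X$, Engelbert and Schmidt \cite{ES} proved that solutions exist from all points if and only if $\II(\sigma,2)\subseteq N(\sigma)$, and that they are in addition unique in law if and only if the two sets agree. Zanzotto \cite{Za} obtained the same theorem, with $\II(\sigma,\alpha)$, for strictly stable drivers of index $\alpha>1$. Baguley, D\"oring and Kyprianou \cite{BDK} treated stable drivers of index $\alpha<1$, where the integral test involves thin sets.

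These results rest on the identity $\psi(s\xi)=s^\alpha\psi(\xi)$ for the characteristic exponent, which makes every solution a time-change of the driver. Without it, changing $\sigma$ alters the shape of the jump kernel as well as its intensity, and the generator is a non-divergence form operator with measurable coefficients. Uniqueness results for such equations generally assume that $\sigma$ is continuous, see Stroock \cite{Str}, Chen and Zhang \cite{CZ} and K\"uhn \cite{Ku}. Xiong, Zheng and Zhou \cite{XZZ} allow countably many discontinuities when there is a non-degenerate Brownian term and the jumps have finite variation.

Throughout, $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$ and $\nu$ is the L\'evy measure of $X$.

\begin{definition}
We call $X$ \emph{locally $2$-stable} if it has a non-zero Gaussian part, whose exponent we denote by $\Psi(\xi)=a\xi^2$. For $\alpha\in(0,2)$ we call $X$ \emph{locally $\alpha$-stable} if
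\begin{equation}\label{rate}
\psi(\xi)/\Psi(\xi)=1+O\big((\log|\xi|)^{-\kappa}\big),\qquad|\xi|\to\infty,
\end{equation}
for some $\kappa>0$ and the exponent $\Psi$ of some strictly $\alpha$-stable process with non-monotone paths. In both cases $\Pi$ denotes the L\'evy measure of $\Psi$.
\end{definition}

The measure $\nu$ may be asymmetric or purely atomic, and the law of $X$ need not be locally equivalent to a stable law.

\begin{main}\label{A}
Let $X$ be locally $\alpha$-stable, $\alpha\in(0,2]$, and let $\sigma:\R\to[0,\infty)$ be Borel. Let $\OO(\sigma,X)$ be the set of irregular points given by the integral test \eqref{test}.
\begin{enumerate}
\item Equation \eqref{sde} has a non-trivial local weak solution from $z$ if and only if $z\notin\OO(\sigma,X)$.
\item It has a global weak solution from every $z$ if and only if $\OO(\sigma,X)\subseteq N(\sigma)$.
\item It has a non-trivial global weak solution from every $z$ if and only if $\OO(\sigma,X)=\emptyset$.
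\item It has a global weak solution from every $z$, unique in law, if and only if $\OO(\sigma,X)=N(\sigma)$.
\end{enumerate}
\end{main}

The test \eqref{test} uses the potential measure of an auxiliary Markov process. For $\alpha>1$ it can be made explicit. Define
\[
\eps(r)=\sup_{0<w\le r}w^\alpha\Big(\big|(\nu-\Pi)(w,\infty)\big|+\big|(\nu-\Pi)(-\infty,-w)\big|\Big)
\]
and consider the condition
\begin{equation}\label{dini}
\int_0^1\frac{\eps(r)}r\dd r<\infty.
\end{equation}

\begin{main}\label{B}
Let $X$ be locally $\alpha$-stable with $\alpha\in(1,2]$.
\begin{enumerate}
\item If \eqref{dini} holds, then $\OO(\sigma,X)=\II(\sigma,\alpha)$ for every $\sigma$.
\item If $\alpha=2$, then $\OO(\sigma,X)\subseteq\II(\sigma,2)$ for every $\sigma$. If moreover \eqref{dini} fails, there is a strictly positive $\sigma$ with $\II(\sigma,2)=\{0\}$ and $\OO(\sigma,X)=\emptyset$.
\end{enumerate}
Thus a L\'evy process with a Gaussian part obeys the classical Engelbert--Schmidt criterion for all $\sigma$ if and only if
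$\int_0^1 r^{-1}\sup_{0<w\le r}w^2\nu(\R\setminus[-w,w])\dd r<\infty$.
\end{main}

For non-degenerate coefficients much less is needed of the driver.

\begin{main}\label{C}
Suppose that, for some $\alpha>0$, $\psi(s\xi)/\psi(\xi)\to s^\alpha$ as $\xi\to\infty$ for every $s>0$. If $\sigma$ is Borel and bounded away from zero and infinity, then \eqref{sde} has a global weak solution from every $z$, unique in law.
\end{main}

The hypothesis holds whenever $X_t/b(t)$ has a non-zero limit in law as $t\downarrow0$ for some positive function $b$; see \cite{Iv} for these domains of attraction. One might hope to replace it by two-sided bounds on the L\'evy density, or to drop it altogether. Neither is possible.

\begin{main}\label{D}\hfill
\begin{enumerate}
\item Let $\alpha\in(0,2)$. There are a semistable subordinate Brownian motion $X$, whose L\'evy density is completely monotone in $|w|$ and lies between two positive multiples of $|w|^{-1-\alpha}$, and a Borel function $\sigma$ with values in a four-point subset of $(0,\infty)$, such that \eqref{sde} has two weak solutions from $0$ with different laws.
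\item There are a symmetric L\'evy process $X$ and a Borel function $\sigma:\R\to\{1,\sqrt2\}$ such that \eqref{sde} has no global weak solution from $0$.
\end{enumerate}
\end{main}

For uniformly elliptic time-homogeneous diffusions, the non-uniqueness discovered by Nadirashvili \cite{Na} and Safonov \cite{Saf} needs three dimensions. With jumps it occurs on the line. Two examples illustrate Theorem \ref{B}.

\textbf{A perturbation that is not seen.} Let $X$ be the sum of independent symmetric stable processes of indices $\alpha\in(1,2]$ and $\alpha'<\alpha$. Then \eqref{dini} holds, and the criteria are those of the $\alpha$-stable part. This is so even where $\sigma$ is small and the factor $\sigma^{\alpha'}$ in the generator is much larger than $\sigma^\alpha$. For instance, $\sigma(x)=|x|^\beta$ with $\beta>0$ gives a well-posed equation exactly when $\beta\ge1/\alpha$.

\textbf{A perturbation that is seen.} Add to a Brownian motion independent compensated jumps with L\'evy measure $\sum_{j\ge1}2^{-j}r_j^{-2}\delta_{r_j}$, where $r_j=\exp(-3^j)$. Then \eqref{dini} fails. For some $\sigma$ the equation is well-posed although the Brownian equation has no solution from $0$.

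We do not treat strong solutions, and we do not classify the drivers lying between Theorems \ref{C} and \ref{D}. For $\alpha\le1$ the potential measure in \eqref{test} depends on $\sigma$; it is given by a convergent series, which we do not reduce to a closed form.

\subsection*{Organisation of the article}
Section \ref{sec:mp} solves the martingale problem obtained on dividing the generator by $\sigma^\alpha$, and proves Theorem \ref{C}. Section \ref{sec:path} studies path integrals of the resulting process. Theorems \ref{A} and \ref{B} follow in Section \ref{sec:sde}, by the time-change scheme of \cite{ES,Za,BDK}. Section \ref{sec:counter} proves Theorem \ref{D} and uses only Section \ref{sec:setting}.

\section{Martingale Problems with Measurable Dilations}\label{sec:mp}

\subsection{Setting}\label{sec:setting}

A \emph{local weak solution} consists of a filtered probability space, a L\'evy process $X$ in that filtration, a stopping time $\tau\in(0,\infty)$ and an adapted c\`adl\`ag process $Z$ satisfying \eqref{sde} on $[0,\tau]$. A \emph{global weak solution} satisfies \eqref{sde} until the explosion time $\zeta=\lim_n\inf\{t:|Z_t|>n\}$ and then moves to a cemetery, where $\sigma=0$. A solution is \emph{trivial} if it is almost surely constant.

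We write $D=-i\,\ddd/\ddd x$, so that $X$ has generator $-\psi(D)$, and $\psi^*(r)=\sup_{|\xi|\le r}|\psi(\xi)|$. A L\'evy exponent with Gaussian part $a\xi^2$ satisfies
\begin{equation}\label{basic}
ar^2+\int(1\wedge r^2w^2)\,\nu(\ddd w)\le C\psi^*(r),\qquad\psi^*(2r)\le4\psi^*(r).
\end{equation}
In all cases below either $\sigma$ is bounded or $|\psi(\xi)|\asymp|\xi|^\alpha$ at infinity. The stochastic integral in \eqref{sde} therefore exists exactly as long as $\int_0^t\sigma(Z_r)^\alpha\dd r$ is finite \cite[Section III.6]{JS}. Subject to this, $Z$ is a weak solution on an extension of the probability space if and only if
\[
u(Z_t)+\int_0^t\big(\psi(\sigma(Z_r)D)u\big)(Z_r)\dd r
\]
is a local martingale for all $u\in C_c^\infty(\R)$ \cite[Chapter XIV]{Ja}. Here the coefficient is frozen before the multiplier is applied.

The usual interlacing argument allows us to change the large jumps of the driver.

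\begin{lemma}\label{interlace}
Suppose $\psi$ is unbounded, and let $Y$ be obtained from $X$ by deleting the jumps of modulus at least $\delta$. Consider \eqref{sde} driven by $X$ and by $Y$.
\begin{enumerate}
\item One equation has a non-trivial local solution from $z$ if and only if the other has.
\item If one has a measurable family of laws of global solutions indexed by $z\in\R$, so has the other. In that case they have non-trivial global solutions from the same points, and uniqueness in law from all points holds for both or for neither.
\end{enumerate}
\end{lemma}
\begin{proof}
A solution can rest at $z$ on an initial time interval only if $\sigma(z)=0$. Let $c$ be the jump rate of $X-Y$, and let $\eta$ be its first jump time with $\sigma(Z_{\eta-})>0$.

(i) Given a solution for $Y$, add the large jumps independently and stop after performing the jump at $\eta$. With positive probability no large jump precedes $\tau$, so non-triviality is preserved. Given a solution for $X$, stop at $\eta$ and delete that jump. If the result is trivial, then $\sigma(z)=0$, so $\eta>\tau$ and the original solution was trivial.

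(ii) Let $Q$ be the law of a global solution for $X$. Under $Q$ the time $\eta$ is a functional of $Z$, namely the first time at which $|\Delta Z_t|\ge\delta\sigma(Z_{t-})>0$. The process
\[
\1_{\{\eta>t\}}\exp\Big(c\int_0^t\1_{\{\sigma(Z_r)>0\}}\dd r\Big)
\]
is a $Q$-martingale. By Girsanov's theorem it is the density process of the law $\Gamma Q$ of a solution for $Y$. We recover $Q$ up to and including $\eta$ from $\Gamma Q$ by stopping at rate $c\1_{\{\sigma>0\}}$ and performing one large jump. This recipe can be applied to any solution for $Y$. The result can be continued with a measurable family for $X$, or by repeating the recipe with a family for $Y$, as the large jumps do not accumulate. Hence families for one equation give families for the other, and then $\Gamma$ is onto. Also $Q$ is trivial if and only if $\Gamma Q$ is. Uniqueness passes from $X$ to $Y$ because $\Gamma$ is onto. It passes from $Y$ to $X$ by conditioning at the successive large jumps.
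\end{proof}

\subsection{A Perturbation Criterion}

The next proposition is a form of the $L^p$ perturbation method of Stroock and Varadhan \cite{SV}. The supremum inside the norm removes the need for continuity of the coefficient. We write $p'$ for the exponent conjugate to $p$.

\begin{proposition}\label{perturb}
Let $\Sigma\subseteq(0,\infty)$ be an interval. Let $\psi_s$, $s\in\Sigma$, be L\'evy exponents, jointly continuous in $(s,\xi)$, with $\sup_s|\psi_s(\xi)|\to0$ as $\xi\to0$. Let $\Psi$ be a L\'evy exponent and $R_\lambda=(\lambda+\Psi(D))^{-1}$. Suppose that $1<p<\infty$, $\theta\le\frac12$, and that for all $\lambda>\lambda_0$ and all Schwartz functions $h$,
\begin{equation}\label{hyp}
\|R_\lambda h\|_\infty\le c_\lambda\|h\|_p,\qquad
\Big\|\sup_{s\in\Sigma}\big|(\psi_s-\Psi)(D)R_\lambda h\big|\Big\|_p\le\theta\|h\|_p.
\end{equation}
Then for every Borel $s:\R\to\Sigma$ the martingale problem for $Lu(x)=-(\psi_{s(x)}(D)u)(x)$ on $C_c^\infty$ is well-posed, and it defines a conservative standard Markov process $W$. For $\lambda>\lambda_0$ its resolvent on $L^p$ is
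\begin{equation}\label{series}
U_\lambda=R_\lambda\sum_{n\ge0}(-E_\lambda)^n,\qquad E_\lambda h(x)=\big((\psi_{s(x)}-\Psi)(D)R_\lambda h\big)(x).
\end{equation}
In particular $|U_\lambda h-R_\lambda h|\le2\theta c_\lambda\|h\|_p$ everywhere.
\end{proposition}
\begin{proof}
Let $W$ be any solution, with any initial law, and put $\mu(h)=\E\int_0^\infty e^{-\lambda t}h(W_t)\dd t$. Dynkin's formula for $R_\lambda h$ gives
\begin{equation}\label{dynkin}
\mu(h)+\mu(E_\lambda h)=\E R_\lambda h(W_0).
\end{equation}
Let $\eta\ge0$ be a mollifier, and let $n_\eta<\infty$ be the norm of $h\mapsto\mu(\eta*h)$ on $L^p$. If $h^\sharp$ is the supremum in \eqref{hyp}, then $|E_\lambda(\eta*h)|\le\eta*h^\sharp$. So \eqref{dynkin} yields $n_\eta\le c_\lambda+\theta n_\eta$. Shrinking $\eta$, we see that $\mu$ has a density of $L^{p'}$ norm at most $2c_\lambda$. Thus \eqref{dynkin} extends to $L^p$, where $\|E_\lambda\|\le\theta$. This gives \eqref{series} and determines the one-dimensional distributions, which implies uniqueness \cite[Theorem 4.4.2]{EK}.

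For continuous $s$ a solution exists by \cite[Theorem 4.5.4]{EK}. The uniform bound on the $\psi_s$ makes these solutions conservative and, for a fixed initial law, tight. For Borel $s$ take continuous $s_n\to s$ almost everywhere, so that $L_nu\to Lu$ boundedly almost everywhere. The $L^{p'}$ bound is uniform in $n$ and passes to weak limits. Approximating $Lu$ by continuous functions in $L^p_{\rm loc}$ then shows that every limit solves the problem for $L$. Measurability in the starting point, the strong Markov property and quasi-left-continuity follow from \cite[Theorems 4.4.6, 4.4.2 and 4.3.12]{EK}.
\end{proof}

\subsection{Multiplier Estimates}

A L\'evy exponent need not be differentiable, so we measure smoothness on the kernel side. For $0<\beta<1$ and $h(\xi)=\int e^{-i\xi x}\check h(x)\dd x$, let
\[
[h]_\beta=\int|\check h(x)|(1+|x|)^\beta\dd x.
\]
This norm is submultiplicative. Fix $\chi\in C_c^\infty$, supported in $\{\frac12\le|\xi|\le2\}$, with $\sum_j\chi(2^{-j}\xi)=1$ for $\xi\ne0$. Fix also $\tilde\chi\in C_c^\infty(\R\setminus\{0\})$ equal to one on $\{\frac14\le|\xi|\le2\}$, and put $P_k=\tilde\chi(2^{-k}D)$.

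\begin{lemma}\label{mult}
Let $0<\beta<\beta'<1$ and $M>1$, and let $h$ be supported in $[-M,M]$.
\begin{enumerate}
\item $[h]_\beta\le C\|h\|_{C^2}$, and $[h]_\beta\le C\|h\|_\infty^\vartheta[h]_{\beta'}^{1-\vartheta}$ with $\vartheta=(\beta'-\beta)/(1+\beta')$.
\item $[h(s\,\cdot)-h(s'\,\cdot)]_\beta\le C|s-s'|^{\beta'-\beta}[h]_{\beta'}$ for $s,s'\in[1/M,M]$.
\item If $\psi$ is a L\'evy exponent and $\eta\in C_c^\infty$, then $[\eta\psi]_\beta\le C_\eta\sum_{l\ge0}2^{l\beta}\psi^*(2^{-l})$.
\item If the $h_k$ are supported in $\{1/M\le|\xi|\le M\}$ and $[h_k]_\beta\le1$, then for $1<p<\infty$
\[
\Big\|\sum_{k\in\Z}h_k(2^{-k}D)g_k\Big\|_p\le C\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_p.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) First, $|\check h(x)|\le C\|h\|_{C^2}/(1+x^2)$. Next, splitting at $|x|=R\ge1$ gives $[h]_\beta\le C(R^{1+\beta}\|h\|_\infty+R^{\beta-\beta'}[h]_{\beta'})$, and we optimise in $R$.

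(ii) Write $h(\xi)=\int\check h(x)e^{-i\xi x}\eta(\xi)\dd x$ with $\eta\in C_c^\infty$ equal to one on $[-M,M]$. For the function $e^{-i\xi x}\eta(\xi)$, the difference of the two dilates has norm at most $C(1+|x|)^\beta\min\{1,|s-s'|(1+|x|)\}$. Integrate against $|\check h|$.

(iii) The term $\int_{|w|>1}(1-e^{i\xi w})\nu(\ddd w)$ contributes at most $C\int_{|w|>1}|w|^\beta\nu(\ddd w)$, which \eqref{basic} bounds by the sum. The remainder is at most $C\psi^*(1)$ on $[-1,1]$, and its second derivative obeys this bound everywhere. Apply (i).

(iv) The $L^2$ bound follows from Plancherel's theorem. The kernels $K_k=2^k\check h_k(2^k\,\cdot)$ satisfy
\[
\sum_k\int_{|x|>2|y|}|K_k(x-y)-K_k(x)|\dd x\le C\sum_k\min\{2^k|y|,(2^k|y|)^{-\beta}\}\le C.
\]
So the vector-valued Calder\'on--Zygmund theorem applies \cite[Chapter II]{St}.
\end{proof}

We also use Kolmogorov's chaining inequality. If $F_s$ is pointwise continuous in $s$ on a compact interval and $\beta p>1$, then on any measure space
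\begin{equation}\label{chain}
\big\|\sup_s|F_s|\big\|_p\le C\sup_s\|F_s\|_p+C\sup_{s\ne s'}\frac{\|F_s-F_{s'}\|_p}{|s-s'|^\beta}.
\end{equation}
Chen and Zhang \cite{CZ} use an inequality of this kind to handle small oscillations of a continuous coefficient. Here the smallness will come from the driver.

\subsection{Regularly Varying Case}

\begin{proof}[Proof of Theorem \ref{C}]
By the uniform convergence theorem \cite{BGT}, applied to the modulus and the argument of $\psi$, the convergence in the hypothesis is locally uniform in $s$. Moreover $\psi^*(r)\sim|\psi(r)|\to\infty$. By Lemma \ref{interlace} we may assume that $X$ has bounded jumps, so that $\psi^*(r)\le Cr$ for $r\le1$.

Let $\sigma$ take values in $\Sigma=[1/M,M]$ with $M\ge2$. Put $\psi_s(\xi)=s^{-\alpha}\psi(s\xi)$ and $\Psi=\int\psi_s\,\eta(s)\dd s$, where $\eta\in C_c^\infty(1,2)$ is a probability density. Then $\Psi$ is a L\'evy exponent with $|\xi^k\Psi^{(k)}(\xi)|\le C_k\psi^*(|\xi|)$. Also $\psi_s/\Psi\to1$ at infinity uniformly on $\Sigma$, and $|\lambda+\Psi(\xi)|\asymp\lambda+\psi^*(|\xi|)$ for $\lambda\ge1$.

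Choose $0<3\beta<\min\{\alpha,1\}$ and $p>1/\beta$. With $w_j=\lambda+\psi^*(2^j)$, the $j$th dyadic piece of $(\psi_s-\Psi)/(\lambda+\Psi)$, rescaled to unit frequency, is $n_{j,s}b_j$, where
\[
n_{j,s}=\frac{\chi\cdot(\psi_s-\Psi)(2^j\,\cdot)}{w_j},\qquad b_j=\frac{w_j\tilde\chi}{\lambda+\Psi(2^j\,\cdot)}.
\]
The $b_j$ are bounded in $C^2$. Potter's bounds give $\sum_{l\ge0}2^{3l\beta}\psi^*(2^{j-l})\le Cw_j$. Hence Lemma \ref{mult}(iii) and (ii) show that
\[
[n_{j,s}]_{3\beta}\le C,\qquad[n_{j,s}-n_{j,s'}]_\beta\le C|s-s'|^{2\beta}.
\]
As $\lambda\to\infty$ we have $\sup_{j,s}\|n_{j,s}\|_\infty\to0$, so $\sup_{j,s}[n_{j,s}]_\beta\to0$ by Lemma \ref{mult}(i). Taking a geometric mean, $[n_{j,s}-n_{j,s'}]_\beta\le o(1)|s-s'|^\beta$. Lemma \ref{mult}(iv) with $g_k=P_kh$, the Littlewood--Paley inequality and \eqref{chain} now give the second bound in \eqref{hyp} for large $\lambda$.

For $j\ge0$ the $j$th piece of the kernel of $R_\lambda$ has $L^{p'}$ norm at most $C2^{j/p}/w_j$, which is summable because $\alpha p>1$. The low-frequency part is a finite measure convolved with a Schwartz function. This gives the first bound in \eqref{hyp}.

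Proposition \ref{perturb} therefore applies with $s=\sigma$. The generator of \eqref{sde} is $\sigma^\alpha L$. As $\sigma$ is bounded above and below, the corresponding time-change is a bijection between the solution laws of the two martingale problems.
\end{proof}

\subsection{Locally Stable Case}\label{sec:mod}

From here to the end of Section \ref{sec:sde}, $X$ is locally $\alpha$-stable. Since $\sigma$ may now be arbitrarily small, we need a driver that is close to stable at large scales as well.

Let $\delta=2^{-J}$. Let $c_\delta$ be the drift of $\Psi$ minus the drift of $\psi$, both taken for the truncation $\1_{\{|w|<\delta\}}$. Define $\tilde X$ by deleting the jumps of $X$ of modulus at least $\delta$ and adding two independent compound Poisson processes. The first has L\'evy measure $\1_{\{|w|\ge\delta\}}\Pi$. The second jumps by $\delta\operatorname{sgn}c_\delta$ at rate $|c_\delta|/\delta$. If $\tilde\psi$ and $\tilde\nu$ belong to $\tilde X$, then $\tilde\nu-\Pi$ is carried by $[-\delta,\delta]$ and
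\begin{equation}\label{diff}
\tilde\psi(\xi)-\Psi(\xi)=\int(1-e^{i\xi w}+i\xi w)\,(\tilde\nu-\Pi)(\ddd w).
\end{equation}
We have $\delta^\alpha\psi(\xi/\delta)\to\Psi(\xi)$ as $\delta\to0$. By convergence of the associated triplets \cite[Theorem 8.7]{Sato}, $c_\delta=o(\delta^{1-\alpha})$ and $\delta^\alpha\nu(\delta\,\cdot)\to\Pi$ weakly on $\{|w|\ge1\}$. Hence $\delta^\alpha\tilde\psi(\xi/\delta)\to\Psi(\xi)$ locally uniformly. Put $m=\tilde\psi/\Psi-1$.

Maximal functions over all dilations of a Mikhlin multiplier can be unbounded. Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS} showed this, and also that decay of the dyadic pieces restores boundedness. We need a version of the latter fact for rough symbols.

\begin{proposition}\label{maximal}
As $\delta\to0$ we have $\|m\|_\infty\to0$. There is also a finite $p>\max\{2,1/\alpha\}$ such that
\[
\big\|\sup_{s>0}|m(sD)h|\big\|_p\le o(1)\|h\|_p,
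\]
uniformly over $h\in L^p$ with integrable Fourier transform.
\end{proposition}
\begin{proof}
Let $\alpha=2$. By \eqref{diff} and Taylor's formula, $m(D)$ is convolution with
\begin{equation}\label{gauss}
k(x)=\frac1a\int(|w|-|x|)^+\1_{\{wx<0\}}\,\tilde\nu(\ddd w).
\end{equation}
This kernel is non-negative and monotone on each half-line, and $\|k\|_1=(2a)^{-1}\int w^2\tilde\nu(\ddd w)\to0$. The Hardy--Littlewood maximal inequality gives the claim.

Let $\alpha<2$ and $m_j=\chi\cdot m(2^j\,\cdot)$. By \eqref{basic} and \eqref{diff}, $|\tilde\psi-\Psi|\le C\delta^{2-\alpha}\xi^2$ and $|\tilde\psi-\psi|\le C\delta^{-\alpha}$. Together with \eqref{rate} this gives, for $l\ge0$,
\[
\|m_{J-l}\|_\infty\le C2^{-l(2-\alpha)},\qquad\|m_{J+l}\|_\infty\le C(1+l)^{-\kappa}.
\]
For fixed $l$ both norms tend to zero as $J\to\infty$. So $\sum_j\|m_j\|_\infty^q\to0$ for every $q>1/\kappa$. In particular $\|m\|_\infty\to0$ and $|\tilde\psi(\xi)|\le C|\xi|^\alpha$.

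Take $0<3\beta<\min\{\alpha,1\}$. Lemma \ref{mult}(iii) gives $[m_j]_{3\beta}\le C$. By Lemma \ref{mult}(i), the numbers $\omega_j=[m_j]_{2\beta}$ satisfy $\sum_j\omega_j^p\to0$ for all large $p$. Fix such a $p>1/\beta$. For $t\in[1,2]$ and $n\in\Z$ let
\[
F_t(n,\cdot)=m(2^ntD)h=\sum_km_{k+n}(t2^{-k}D)P_kh.
\]
Lemma \ref{mult}(ii) and (iv), followed by the inequalities of Minkowski and Littlewood--Paley, give
\begin{align*}
\|F_t-F_{t'}\|_{L^p(\Z\times\R)}^p&\le C|t-t'|^{\beta p}\int\sum_n\Big(\sum_k\omega_{k+n}^2|P_kh|^2\Big)^{p/2}\dd x\\
&\le C|t-t'|^{\beta p}\|h\|_p^p\sum_j\omega_j^p.
\end{align*}
The same bound without the factor $|t-t'|^{\beta p}$ holds for $F_t$. Now apply \eqref{chain} on $\Z\times\R$.
\end{proof}

\section{Path Integral Tests}\label{sec:path}

Fix a Borel function $\sigma:\R\to[0,\infty)$. Put $s(x)=\sigma(x)$ where $\sigma(x)>0$, and $s(x)=1$ otherwise. For $s>0$ let $\psi_s(\xi)=s^{-\alpha}\tilde\psi(s\xi)$ and $L_s=-\psi_s(D)$, and let $L_0=-\Psi(D)$. Then
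\[
(\psi_s-\Psi)(D)R_\lambda=m(sD)(1-\lambda R_\lambda).
\]
Scaling of the stable densities gives the first bound in \eqref{hyp} with $c_\lambda=C\lambda^{1/(\alpha p)-1}$. So for small $\delta$ Proposition \ref{perturb} applies, with $\Sigma=(0,\infty)$, $\lambda_0=0$, and $\theta\to0$ as $\delta\to0$. Let $(W,\P_x)$ be the resulting process. Below, $\delta$ is sufficiently small, depending only on $X$. We write
\[
f=\sigma^{-\alpha}\in(0,\infty],\qquad I_t=\int_0^tf(W_r)\dd r,\qquad\tau_r=\inf\{t:|W_t-W_0|>r\},
\]
\[
\varphi_t=\inf\{r:I_r>t\},\qquad T=\lim_{t\to\infty}\varphi_t=\inf\{r:I_r=\infty\}.
\]

\begin{lemma}\label{estimates}
With constants independent of $\sigma$ and $\delta$, and for $0<\gamma<\alpha$,
\[
\P_x(\tau_r\le t)\le Ctr^{-\alpha},\qquad\E_x\tau_r\le Cr^\alpha,\qquad\E_x|W_{\tau_r}-x|^\gamma\le C_\gamma r^\gamma.
\]
Moreover $\lambda U_\lambda h(x)-\lambda R_\lambda h(x)\to0$ as $\delta\to0$, uniformly in $\sigma$, $x$, $\lambda>0$ and $0\le h\le1$.
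\end{lemma}
\begin{proof}
Since $|\psi_s|\le2|\Psi|$, the first bound is Dynkin's formula for a rescaled bump function. By \eqref{series}, $\lambda U_\lambda\1_{[x-2r,x+2r]}(x)\le C(\lambda^{1/\alpha}r)^{1/p}$. So $\P_x(\tau_{2r}>Cr^\alpha)\le\frac12$ for a suitable $C$, and the Markov property gives the second bound. The third follows from the second, the compensation formula and \eqref{basic}.

Restricting $h$ to the interval of radius $M\lambda^{-1/\alpha}$ about $x$ gives
\[
\lambda U_\lambda h(x)\ge\lambda R_\lambda h(x)-R_1\1_{[-M,M]^c}(0)-C\theta M^{1/p}.
\]
Apply this to $h$ and $1-h$, taking first $M$ large and then $\delta$ small.
\end{proof}

\subsection{Irregular Points}

Define the Borel set $\OO=\OO(\sigma,X)=\{x:\P_x(T=0)=1\}$. By Blumenthal's zero-one law, $\P_x(T>0)=1$ for $x\notin\OO$. A Borel set is \emph{$\P_x$-thin} if its hitting time is $\P_x$-almost surely positive. We claim that
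\begin{equation}\label{test}
\OO=\Big\{x:\int_{\R\setminus B}\sigma(y)^{-\alpha}\,U_1(x,\ddd y)=\infty\text{ for all $\P_x$-thin }B\Big\},
\end{equation}
where $U_1$ is given by \eqref{series}. If the integral is finite for some thin $B$, then $I$ is finite until $B$ is hit, so $x\notin\OO$. For the converse we use the path integral theorem of \cite{BDK}. It states that, for a standard process with potential measure $U$ and measurable $f\ge0$, the path integral of $f$ over the lifetime is finite with positive $\P_x$-probability if and only if $\int_{B^c}f(y)\,U(x,\ddd y)<\infty$ for some Borel set $B$ that is avoided with positive probability. Apply this to $W$ killed at rate one. The resulting set $B$ is thin by the zero-one law.

The next proposition locates the blow-up of $I$. In \cite{BDK} the corresponding fact is derived from Hunt's condition and duality, neither of which is available a priori for $W$. We use instead a nearest-point argument, modelled on the classical maximum principle for Riesz potentials.

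\begin{proposition}\label{blowup}
For every $z$, $\P_z$-almost surely, $W_t\notin\OO$ for all $t<T$, and $W_T\in\OO$ if $T<\infty$.
\end{proposition}
\begin{proof}
If the first claim failed, the section theorem would give a stopping time which, with positive probability, is smaller than $T$ and finds $W$ in $\OO$. This contradicts the strong Markov property.

For the second claim we first fix constants. By Lemma \ref{estimates} there is $K$ such that $\E_x\exp(-Kd^{-\alpha}\tau_{d/2})\le\frac14$ for all $x$ and $d>0$. The transition densities for $\Psi$ are continuous and strictly positive \cite{Sh}, so the kernel of $R_1$ is integrable and bounded below on compact sets. By scaling, there is $c_0\in(0,1)$ such that, for $0\le h\le1$,
\begin{equation}\label{spread}
qR_qh(x)\ge\tfrac18\quad\text{and}\quad q|x-x'|^\alpha\le4K\qquad\Longrightarrow\qquad qR_qh(x')\ge c_0.
\end{equation}
Take $\delta$ so small that the error in the last part of Lemma \ref{estimates} is at most $c_0/8$.

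Suppose that $\P_z(T<\infty,W_T\notin\OO)>0$. For $x\notin\OO$ we have $\E_xe^{-\lambda T}\to0$ as $\lambda\to\infty$. So there are $\lambda$ and a compact set $F$ such that $\E_xe^{-\lambda T}<c_0/8$ on $F$, and the event $A=\{T<\infty,W_T\in F\}$ has positive probability. Define
\[
S=\inf\Big\{t>0:W_{t-}\in F,\ \int_r^tf(W_u)\dd u=\infty\text{ for all }r<t\Big\},\qquad h(x)=\E_xe^{-\lambda S}.
\]
The function $h$ is $\lambda$-excessive. Since $S\ge T$, we have $h<c_0/8$ on $F$.

We show that $\sup h=1$. On $A$, the strong Markov property makes $f(W)$ integrable immediately after $T$. Hence $I_T=\infty$ there, and $\varphi_n<T$ for all $n$. By quasi-left-continuity, $A$ is measurable for $\bigvee_n\mathcal F_{\varphi_n}$ and $W_{T-}=W_T$ on $A$. Therefore, on $\{\varphi_n<\infty\}$,
\[
h(W_{\varphi_n})\ge\E_z\big[e^{-\lambda(T-\varphi_n)}\1_A\,\big|\,\mathcal F_{\varphi_n}\big],
\]
and the right side tends to $\1_A$ in $L^1$.

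Choose $x$ with $h(x)\ge\frac12$. Let $x'\in F$ be nearest to $x$, and put $d=|x-x'|>0$, $\mu=Kd^{-\alpha}$ and $q=\lambda+\mu$. Up to $\tau_{d/2}$ the left limits of $W$ avoid $F$, so $e^{-\lambda t}h(W_t)$ stopped at $\tau_{d/2}$ is a $\P_x$-martingale. Stopping also at an independent exponential time of rate $\mu$ gives $h(x)\le\mu U_qh(x)+\frac14$. Thus $\mu U_qh(x)\ge\frac14$. It follows that $q\le4\mu$ and $qR_qh(x)\ge\frac18$. By \eqref{spread} and excessivity,
\[
h(x')\ge\mu U_qh(x')\ge\tfrac14\cdot\tfrac78c_0>c_0/8,
\]
a contradiction.
\end{proof}

\subsection{The Case $\alpha>1$}

Let $\alpha\in(1,2]$. The stable generator has a fundamental solution
\[
v(x)=c_+(x^+)^{\alpha-1}+c_-(x^-)^{\alpha-1},\qquad c_\pm\ge0,\qquad L_0v=\delta_0;
\]
see \cite{SY,Ts}. Note that $v$ is subadditive. Put $n(w)=(\tilde\nu-\Pi)(w,\infty)$ for $w>0$ and $n(w)=-(\tilde\nu-\Pi)(-\infty,w)$ for $w<0$. By \eqref{diff},
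\begin{equation}\label{tails}
(L_s-L_0)u(x)=\int\big(u'(x+w)-u'(x)\big)s^{-\alpha}n(w/s)\dd w.
\end{equation}
Let $k(x)$ be the right side for $u=v$ and $s=1$. For general $s$ it equals $k_s(x)=s^{-1}k(x/s)$. When $\alpha=2$ this is the kernel \eqref{gauss}.

\begin{lemma}\label{kernel}
Assume \eqref{dini}, and put $\gamma=(\alpha-1)/2$.
\begin{enumerate}
\item We have $k\in L^1$ and $|k_s(x)|\le\omega(|x|/s)/|x|$, where $\omega$ is bounded and non-decreasing and $\int_0^1\omega(r)\dd r/r<\infty$.
\item Under $\P_x$, the probability that $W$ leaves $[z-r,z+r]$ before hitting $z$ is at most $C(|x-z|/r)^\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the construction of $\tilde\nu$,
\[
|n(w)|\le\tilde\eps(|w|)|w|^{-\alpha}\1_{\{|w|\le\delta\}},\qquad\tilde\eps(r)=\eps(r)+o(1)(r/\delta)^\alpha.
\]
Thus $\eta_\delta=\tilde\eps(\delta)+\int_0^\delta\tilde\eps(r)\dd r/r$ tends to zero with $\delta$.

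(i) For some $c>0$ and all $l\in\Z$,
\[
\int_{2^{l-1}|x|<|w|\le2^l|x|}|v'(x+w)-v'(x)|\,|w|^{-\alpha}\dd w\le C2^{-c|l|}/|x|.
\]
Indeed, the decay is $2^{-l(\alpha-1)}$ for $l\ge0$. For $l<0$ it is $2^{l(2-\alpha)}$, and the integral vanishes if $\alpha=2$. So we may take $\omega(r)=C\sum_l2^{-c|l|}\tilde\eps(2^lr\wedge\delta)$. For $|x|>2\delta$ the kernel is $O(|x|^{\alpha-3})$, and it is zero if $\alpha=2$. Hence $k\in L^1$.

(ii) Let $u=\sqrt v+c'|x|^\gamma$. Where $v>0$, strict concavity of the square root gives $L_0\sqrt v<0$. If $v$ vanishes on a half-line, then $L_0v=0$ shows that stable jumps cannot leave it. On that half-line $L_0\sqrt v=0$, and $L_0|x|^\gamma<0$ by concavity. By homogeneity, a small $c'>0$ therefore gives $L_0u\le-c|x|^{\gamma-\alpha}$ for $x\ne0$. Splitting \eqref{tails} at $|w|=|x|/2$ shows that $|(L_s-L_0)u(x)|\le C\eta_\delta|x|^{\gamma-\alpha}$. So $L_su\le0$ away from zero for all $s$.

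Stop the supermartingale $u(W-z)$ when $W$ leaves $[z-r,z+r]$ or enters a small interval about $z$. This bounds the probability of leaving first by $C(|x-z|/r)^\gamma$. Now shrink the small interval and use quasi-left-continuity.
\end{proof}

Suppose that \eqref{dini} holds or that $\alpha=2$. Let $\tau\le\tau_\rho$ be a stopping time. The measure $\E_z\int_0^\tau\1_{\{W_t\in\cdot\}}\dd t$ has an integrable density $g$, which vanishes outside $B=[z-\rho,z+\rho]$. For $h\in C_c^\infty$ we have $L_s(v*h)=h+k_s*h$. Dynkin's formula for $v*h$ thus gives an averaged Tanaka formula: for almost every $y$,
\begin{equation}\label{tanaka}
G(y):=\E_zv(W_\tau-y)-v(z-y)=g(y)+\int_Bg(x)k_{s(x)}(x-y)\dd x.
\end{equation}
By Lemma \ref{estimates} the function $G$ is finite and continuous. By subadditivity $G\le G(z)$.

\begin{proposition}\label{explicit}
If \eqref{dini} holds, then $\OO=\II(\sigma,\alpha)$.
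\end{proposition}
\begin{proof}
Let $1/\alpha\le\beta<1$ and $r=|x-y|\le1$. Separating the cases $s(x)\ge r^\beta$ and $s(x)<r^\beta$ in Lemma \ref{kernel}(i), we get
\begin{equation}\label{split}
|k_{s(x)}(x-y)|\le\bar k(r)+C\min\{r^{-1},f(x)r^{\alpha\beta-1}\},\qquad\bar k(r)=\frac{\omega(r^{1-\beta})}r.
\end{equation}
The function $\bar k$ is integrable on $(0,1)$.

\emph{Suppose that $f$ is integrable near $z$.} Take $\beta=1/\alpha$ and $\tau=\tau_\rho\wedge1$, so that $g\in L^{p'}$. Let $\mathcal K$ be the positive integral operator on $B$ whose kernel is the right side of \eqref{split}, integrated in $x$. By \eqref{tanaka}, $g\le G(z)+\mathcal Kg$ on $B$. Since $\|\min\{|\cdot|^{-1},f(x)\}\|_{p'}=Cf(x)^{1/p}$, the inequalities of Minkowski and H\"older give
\[
\|\mathcal K\|_{L^{p'}(B)}\le2\int_0^{2\rho}\bar k+C\Big(\int_Bf\Big)^{1/p},\qquad
\|\mathcal K\|_{L^\infty(B)}\le2\int_0^{2\rho}\bar k+C\int_Bf.
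\]
For small $\rho$ both norms are at most $\frac12$, and iteration gives $g\le2G(z)$. Hence $\E_zI_\tau=\int fg<\infty$, and $z\notin\OO$.

\emph{Suppose that $z\notin\OO$.} Let $h(x)=\E_x\exp(-I_S)$, where $S$ is the exit time from an interval about $z$, chosen so small that $h(z)>0$. Lemma \ref{kernel}(ii) gives $h(x)\le h(z)+C|x-z|^\gamma$. For small $\rho$, Lemma \ref{estimates} then yields
\[
h(z)=\E_z\big[e^{-I_{\tau_\rho}}h(W_{\tau_\rho})\big]\le h(z)\,\E_ze^{-I_{\tau_\rho}}+C\rho^\gamma.
\]
Consequently $\E_z[I_{\tau_\rho}\wedge1]\le C\rho^\gamma$, where the constant may now depend on $z$ and $\sigma$.

Take $\tau=\tau_\rho\wedge\varphi_1$. Then $\int fg\le C\rho^\gamma$ and $\P_z(\varphi_1<\tau_\rho)\to0$ as $\rho\to0$. By Lemma \ref{estimates}, $\E_z\tau\ge c\rho^\alpha$ for small $\rho$, and so $\|g\|_\infty\ge c\rho^{\alpha-1}$. Choose $\beta$ with $\gamma+\alpha\beta>\alpha$. By \eqref{tanaka} and \eqref{split}, for almost every $y\in B$,
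\[
|g(y)-G(y)|\le\int_B\bar k(|x-y|)g(x)\dd x+C\rho^{\gamma+\alpha\beta-1}.
\]
The convolution has small norm on both $L^1(B)$ and $L^\infty(B)$, so iteration shows that $g$ is bounded. The last term is $o(\rho^{\alpha-1})$. For small $\rho$ we therefore have $|g-G|\le\frac14\|g\|_\infty$ almost everywhere on $B$. Since $G$ is maximal at $z$, this forces $G(z)\ge\frac34\|g\|_\infty$. By continuity of $G$, we get $g\ge\frac14\|g\|_\infty$ almost everywhere near $z$. As $\int fg<\infty$, the function $f$ is integrable near $z$.
\end{proof}

When $\alpha=2$ the correction in \eqref{tanaka} has a sign. If \eqref{dini} fails, it can be made to accumulate over all scales.

\begin{proposition}\label{sharp}
If $\alpha=2$, then $\OO\subseteq\II(\sigma,2)$. If moreover \eqref{dini} fails, there is $\sigma>0$ with $\II(\sigma,2)=\{0\}$ and $\OO=\emptyset$.
\end{proposition}
\begin{proof}
Since $k\ge0$, \eqref{tanaka} gives $g\le G(z)$, and the inclusion follows.

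Suppose \eqref{dini} fails. After a reflection if necessary, there are $r_j\le2^{-j}$, $j\ge1$, such that the numbers $t_j=r_j^2\,\tilde\nu(-\infty,-r_j)$ are positive and $\sum_jt_j=\infty$. Let $S_j=(2^{-j},2^{1-j}]$, and let $M_j$ be its middle third. Define
\[
\sigma=2^{2-j}/r_j\ \text{ on }S_j\setminus M_j,\qquad\sigma=(|M_j|/t_j)^{1/2}\ \text{ on }M_j,\qquad\sigma=1\ \text{ elsewhere}.
\]
Then $\int_{M_j}f=t_j$, and $f\le1$ off the sets $M_j$. Hence $\II(\sigma,2)=\{0\}$.

Take $z=0$ and $\tau=\tau_2$. If $x\in S_j\setminus M_j$ and $0<y<2^{-j}$, then $0<(x-y)/\sigma(x)\le r_j/2$. So \eqref{gauss} gives $k_{\sigma(x)}(x-y)\ge2^jt_j/(8a)$. Letting $y\downarrow0$ in \eqref{tanaka}, we obtain
\begin{equation}\label{sum}
\sum_j2^jt_j\int_{S_j\setminus M_j}g<\infty.
\end{equation}
Let $b_j\ge0$ be smooth and supported in $S_j$, with $b_j''\ge1$ on $M_j$ and $\|b_j''\|_\infty\le C$ uniformly in $j$. We have $L_sb_j=ab_j''+ak_s*b_j''$, and $\|k\|_1$ is small. Thus $L_sb_j\ge a/2$ on $M_j$, $L_sb_j\ge-C$ on $S_j$, and $L_sb_j\ge0$ off $S_j$. Dynkin's formula gives $\int g\,Lb_j=0$, so $\int_{M_j}g\le C\int_{S_j\setminus M_j}g$. Since $f=3\cdot2^jt_j$ on $M_j$, \eqref{sum} shows that $\int fg<\infty$. Hence $0\notin\OO$.
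\end{proof}

\section{Stochastic Differential Equations}\label{sec:sde}

The process $W$ now takes the place that the driver has in the self-similar theory.

\begin{lemma}\label{timechange}
Consider \eqref{sde} driven by $\tilde X$.
\begin{enumerate}
\item Let $Z$ be a local or global solution from $z$, and let $A_t=\int_0^t\sigma(Z_r)^\alpha\dd r$. On an extension of the probability space there is $W$ with law $\P_z$ such that, as long as $Z$ solves the equation,
\begin{equation}\label{clock}
Z_t=W_{A_t},\qquad I_{A_t}=\int_0^t\1_{\{\sigma(Z_r)>0\}}\dd r.
\end{equation}
\item If $z\notin\OO$, then under $\P_z$ the process $W_{\varphi_t}$ gives a non-trivial local solution. If $\OO\subseteq N(\sigma)$, it is a global solution for every $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The generator of the equation is $\sigma^\alpha L$, also at the zeros of $\sigma$.

(i) The stochastic integral $Z$ is constant on intervals where $A$ is constant. By optional sampling, $Z$ composed with the right-continuous inverse of $A$ solves the martingale problem for $L$ up to the terminal value of $A$. If that value is finite, the process has a limit there, because the characteristics of $L$ are bounded. We then continue it with the laws $\P_x$. By Proposition \ref{perturb} the result has law $\P_z$. Finally $I_{A_t}=\int_0^tf(Z_r)\dd A_r$, which gives \eqref{clock}.

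(ii) On $[0,T)$ the process $I$ is absolutely continuous and strictly increasing. Hence $Z=W_\varphi$ satisfies $\varphi_t=\int_0^t\sigma(Z_r)^\alpha\dd r$ until time $I_T$, and optional sampling gives the required martingale property. If $z\notin\OO$ we may stop at the positive time $I_{\varphi_1\wedge1}$. The solution is non-trivial because $W$ spends no time at $z$.

Now let $\OO\subseteq N(\sigma)$. If $I_T=\infty$, nothing remains to be shown. If $I_T<\infty$ and $T=\infty$, then $Z$ explodes at $I_T$, since $W$ is unbounded. If both are finite, $Z$ remains at $W_T$ from time $I_T$ on. By Proposition \ref{blowup} we have $\sigma(W_T)=0$, so the equation continues to hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Deleting the jumps of modulus at least $\delta$ from $X$ and from $\tilde X$ gives the same process. So Lemma \ref{interlace}, used twice, transfers statements between the two drivers.

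(i) If $z\in\OO$, then \eqref{clock} forces $A\equiv0$, so every solution for $\tilde X$ is trivial. Lemma \ref{timechange}(ii) gives the converse. In particular $\OO$ does not depend on the choice of a small $\delta$.

(ii) If $\OO\subseteq N(\sigma)$, the laws of $W_\varphi$ form a measurable family of global solutions for $\tilde X$. Conversely, a solution from $z\in\OO$ is trivial by (i), which requires $\sigma(z)=0$.

(iii) Necessity follows from (i). If $\OO=\emptyset$, the solutions constructed in (ii) are non-trivial.

(iv) Existence from all points implies $\OO\subseteq N(\sigma)$. A point of $N(\sigma)\setminus\OO$ would then admit both the constant solution and a non-trivial global one. So the condition is necessary.

Suppose that $\OO=N(\sigma)$, and let $Z$ be a global solution for $\tilde X$. By \eqref{clock}, $A_t\le T$ for $t<\zeta$. If $A_t<T$, Proposition \ref{blowup} shows that $\sigma(Z_r)>0$ for $r\le t$. Then $I_{A_t}=t$ and $A_t=\varphi_t$. If $A_t=T$, then $I_T\le t$, and again $A_t=\varphi_t$. Thus $Z=W_\varphi$ up to explosion, which determines its law.
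\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine Propositions \ref{explicit} and \ref{sharp}. For the last sentence of the theorem, note that the coefficient in Proposition \ref{sharp} has $\II(\sigma,2)\not\subseteq N(\sigma)$, while its equation is well-posed by Theorem \ref{A}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Failure of Uniqueness}

Like Nadirashvili \cite{Na} and Safonov \cite{Saf}, we iterate a periodic pattern on widely separated scales. Our pattern has a hole, to be filled at the next scale, which acts as a switch. If the process mostly diffuses in the hole, it crosses over and is caught in one trap. If it mostly makes long jumps from the hole, it spends most of its time in a second trap. At the next coarser scale the values of $\sigma$ on the two traps produce diffusion and long jumps respectively. The position of the switch is thus handed up from arbitrarily small scales.

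For a small $\ell>0$, divide the circle $\R/\Z$ into
\[
E_0=[0,\ell],\qquad H=[\ell,2\ell],\qquad E_1=[2\ell,\tfrac12],\qquad E_3=[\tfrac12,1],
\]
and put $E_2=\emptyset$. Indices $i$ are read modulo $4$. For $\iota\in\{0,1\}$, an \emph{$\iota$-configuration} is a family of finite measures $\pi_i=\pi_i'+\pi_i''$ with $\pi_i'$ carried by $E_i$, $\pi_i''$ carried by $H$, and $\pi''_{2+\iota}\ge\frac23\sum_i\pi_i''$ as measures. We write $|\pi|$ for the total mass.

\begin{lemma}\label{switch}
Let $\alpha\in(0,2)$. There are $\ell>0$, an integer $\Lambda\ge2$, and the exponent $\psi$ of a process as in Theorem \ref{D}(i), with $\psi(\Lambda^4\xi)=\Lambda^{4\alpha}\psi(\xi)$, for which the following holds. Put $\Phi_i(\xi)=\Lambda^{-i\alpha}\psi(\Lambda^i\xi)$. Every $\iota$-configuration with
\begin{equation}\label{stat}
\sum_i\Phi_i(2\pi l)\,\hat\pi_i(l)=0\qquad\text{for all }l\in\Z
\end{equation}
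satisfies $|\pi_\iota|\ge\frac23\sum_i|\pi_i|$ and $\sum_i|\pi_i''|\le\frac12\sum_i|\pi_i|$.
\end{lemma}
\begin{proof}
For $n\ge1$ put $(d_0,d_1,d_2,d_3)=(\ell^2/(3n),\,1/n,\,1,\,8/\ell^2)$, and for $\eta>0$ let
\[
\chi_i(\xi)=\frac{d_i\xi^2}{1+\eta\xi^2}\quad(i=0,1,2),\qquad\chi_3(\xi)=\frac{d_3\xi^2}{\eta+\xi^2},
\]
\[
\psi(\xi)=\eta|\xi|^\alpha+\sum_{j\in\Z}\Lambda^{j\alpha}\chi_{j\bmod4}(\Lambda^{-j}\xi).
\]
Each $\chi_i$ is a Bernstein function of $\xi^2$ and has a two-sided exponential L\'evy density. Summing these densities shows that $\psi$ has the stated properties. As $\Lambda\to\infty$ we have $\Phi_i(\xi)\to\eta|\xi|^\alpha+\chi_i(\xi)$. So we can choose $\eta=\eta_n$ and then $\Lambda=\Lambda_n$ such that, for each $l\in\Z$ and as $n\to\infty$,
\[
\Phi_i(2\pi l)/d_i\to(2\pi l)^2\quad(i=0,1,2),\qquad\Phi_3(2\pi l)/d_3\to\1_{\{l\ne0\}}.
\]
We show that, for small $\ell$, every large $n$ will do.

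Otherwise there is a sequence of configurations, with the same $\iota$, that satisfy \eqref{stat} and violate the conclusion. Normalise them by $\sum_id_i|\pi_i|=1$. Pass to a subsequence along which all $d_i\pi_i'$ and $d_i\pi_i''$ converge, and let $\mu_i=\lim d_i\pi_i$. The masses $|\pi_2|$, $|\pi_3|$ and $\sum_i|\pi_i''|$ stay bounded. Hence $\mu_0$, $\mu_2$ and $\mu_1$ are carried by $E_0$, $H$ and $E_1$ respectively. By \eqref{stat}, $V=\mu_0+\mu_1+\mu_2$ satisfies
\[
V''=\mu_3-|\mu_3|
\]
in distributions on the circle. Thus $V$ is a non-negative Lipschitz function vanishing on $E_3$. If $\mu_3=0$ then $V=0$, contradicting the normalisation. So after rescaling we may assume $|\mu_3|=1$. Then $V''=-1$ inside $E_0$ and $E_1$, while on $H$
\begin{equation}\label{ode}
V''\le4\ell^{-2}V-1\quad\text{if }\iota=0,\qquad V''\ge16\ell^{-2}V-1\quad\text{if }\iota=1.
\end{equation}
Since $V''\ge-1$, we have $V(y)\le y/4$ on $[0,\frac12]$. Solving $V''=-1$ on $E_0$ and $E_1$ gives, with $q=V'(0+)\in[0,\frac14]$,
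\[
V(\ell)=\ell q-\ell^2/2,\qquad V'(\ell-)=q-\ell,\qquad V'(2\ell+)=\tfrac14+O(\ell),
\]
\[
|\mu_0|=\ell^2\big(q/2+O(\ell)\big),\qquad|\mu_1|=\tfrac1{96}+O(\ell).
\]
All implied constants are absolute. Put $F(c)=c\sinh c+\cosh c$. Variation of constants in \eqref{ode} yields
\[
\tfrac14\le F(2)q+O(\ell)\quad\text{if }\iota=0,\qquad\tfrac14\ge F(4)q+O(\ell)\quad\text{if }\iota=1.
\]
Now $F(2)<12$ and $F(4)>108$, and
\[
\lim\frac{|\pi_0|}{|\pi_1|}=\frac{3|\mu_0|}{\ell^2|\mu_1|}=144q+O(\ell).
\]
For small $\ell$ this limit exceeds $3$ if $\iota=0$ and is below $\frac13$ if $\iota=1$. Also $|\pi_1|\to\infty$. So $\pi_\iota$ eventually carries more than two thirds of the mass, and the share of $\sum_i\pi_i''$ tends to zero. This contradicts the choice of the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(i)]
Take $\psi$ from Lemma \ref{switch}. We shall give each $x\in\R$ a \emph{type} $i\in\{0,1,2,3\}$ and put $\sigma(x)=\Lambda^i$.

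\emph{Step 1: occupation measures.} Call a family $\rho=(\rho_i)$ of finite measures on $\R$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_i\int\big(u+\Phi_i(D)u\big)\dd\rho_i=u(0)\qquad\text{for all }u\in C_b^\infty.
\end{equation}
Then $\bar\rho=\sum_i\rho_i$ is a probability measure. Rescaled cut-off functions give $\bar\rho(|x|>R)\le CR^{-\alpha}$, so the admissible families form a weakly compact set. A bump function supported in $[-1,1]$ gives $\bar\rho[-1,1]\ge c_1$ for a fixed $c_1>0$.

The measure $\bar\rho$ has no atoms. To see this, take a non-zero $b\in C_c^\infty(1,2)$ with $0\le b\le1$, and put $u=b((\cdot-x)/r)$. The function $-\Phi_i(D)u$ is at least $cr^{-\alpha}$ at $x$, at least $-Cr^{-\alpha}$ on $[x+r,x+2r]$, and non-negative elsewhere. So $c\bar\rho\{x\}\le C\bar\rho[x+r,x+2r]+r^\alpha$, which tends to zero with $r$.

\emph{Step 2: the patterns.} Let $H_0=[-1,1]$ and $k_0=2$, and give type $2$ to the complement of $H_0$. Given $H_n$ and $k_n$, we shall choose a large integer $k_{n+1}\equiv k_n+2\pmod4$ and set
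\[
H_{n+1}=\{x\in H_n:\Lambda^{k_{n+1}}x\bmod1\in H\}.
\]
A point $x\in H_n\setminus H_{n+1}$ gets a type $i$ for which $\Lambda^{k_{n+1}}x\bmod1\in E_{i+k_{n+1}}$; the choice is unique except at finitely many points. Points of $\bigcap_nH_n$ get type $0$.

Let $\mathcal A_n^\iota$ be the set of admissible families such that
\begin{itemize}
\item outside $H_n$, each $\rho_i$ is carried by the points of type $i$;
\item on $H_n$ we have $\rho_{2+\iota-k_n}\ge\frac23\bar\rho$ as measures.
\end{itemize}
These conditions pass to weak limits, since they involve finitely many intervals and the limits have no atoms.

\emph{Step 3: averaging.} Fix the construction up to level $n$, and let $k=k_{n+1}\to\infty$ in its residue class. Suppose that $\rho^{(k)}\in\mathcal A_{n+1}^\iota$ converge to $\rho$ along a subsequence. We claim that
\begin{equation}\label{avg}
\rho\in\mathcal A_n^\iota,\qquad\limsup_k\bar\rho^{(k)}(H_{n+1})\le\tfrac12\bar\rho(H_n).
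\end{equation}
Let $b\ge0$ be smooth, with compact support in the interior of $H_n$. Let $\pi_{i+k}^{(k)}$ be the image of $b\rho_i^{(k)}$ under $x\mapsto\Lambda^kx\bmod1$. Separating the contribution of $H_{n+1}$ makes this an $\iota$-configuration, and so is each limit point. By subadditivity of $\sqrt{\Phi_i}$,
\[
|\Phi_i(\xi'+\xi)-\Phi_i(\xi')|\le\Phi_i(\xi)+2\sqrt{\Phi_i(\xi)\Phi_i(\xi')}.
\]
Let $u$ be the product of $b$ with the complex exponential of frequency $-2\pi l\Lambda^k$. The last inequality and Fourier inversion give
\[
\Lambda^{-k\alpha}\Phi_i(D)u=\Phi_{i+k}(2\pi l)\,u+o(1)\qquad\text{uniformly on }\R.
\]
Inserting $u$ in \eqref{adm} shows that the limit configurations satisfy \eqref{stat}. Lemma \ref{switch} now gives
\[
\int b\dd\rho_{\iota-k}\ge\frac23\int b\dd\bar\rho,\qquad\limsup_k\int_{H_{n+1}}b\dd\bar\rho^{(k)}\le\frac12\int b\dd\bar\rho.
\]
Since $\iota-k\equiv2+\iota-k_n$ and $\bar\rho$ has no atoms, \eqref{avg} follows.

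\emph{Step 4: choice of scales.} We choose the $k_n$ so that, for both values of $\iota$, every $\rho\in\mathcal A_n^\iota$ satisfies
\begin{equation}\label{open}
|\rho_\iota|-|\rho_{1-\iota}|>c_1/4,\qquad\bar\rho(H_j)<2^{1-j}\quad\text{for }j\le n.
\end{equation}
This holds for $n=0$, where $|\rho_\iota|-|\rho_{1-\iota}|\ge\bar\rho(H_0)/3$. The conditions in \eqref{open} are open. By compactness and \eqref{avg}, if they hold at level $n$ then they hold at level $n+1$ for all large $k_{n+1}$ in the residue class. This completes the definition of $\sigma$.

\emph{Step 5: two solutions.} Consider martingale problems from $0$ for operators $-\sum_iq_i(x)\Phi_i(D)$, where $q(x)$ is a probability vector. Their solutions form a tight family. For each solution $W$, the measures
\[
\rho_i(\ddd x)=q_i(x)\,\E\int_0^\infty e^{-t}\1_{\{W_t\in\ddd x\}}\dd t
\]
are admissible. By Step 1, weak limits of such processes spend no time in any given countable set. So solutions for step functions $q$ are obtained as limits of solutions for continuous $q$.

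Let $W^{n,\iota}$ be a solution that uses the assigned types outside $H_n$ and the type $2+\iota-k_n$ on $H_n$. Its occupation measures belong to $\mathcal A_n^\iota$. Along a subsequence the processes converge in law to some $W^\iota$, and the measures converge to an admissible $\rho^\iota$. By \eqref{open} and the absence of atoms, $W^\iota$ spends no time in $\bigcap_jH_j$. Near every other point, apart from countably many, the coefficients are eventually constant and agree with the type. Hence $W^\iota$ solves the martingale problem for $-\sigma^{-\alpha}\psi(\sigma D)$, and $\rho_i^\iota=\1_{\{\sigma=\Lambda^i\}}\bar\rho^\iota$. By \eqref{open}, the quantity
\[
\E\int_0^\infty e^{-t}\big(\1_{\{\sigma(W_t^\iota)=1\}}-\1_{\{\sigma(W_t^\iota)=\Lambda\}}\big)\dd t
\]
is positive for $\iota=0$ and negative for $\iota=1$. So the two laws differ. The time-change by $\sigma^\alpha$ is an invertible transformation of paths, and it turns $W^0$ and $W^1$ into weak solutions of \eqref{sde} with different laws.
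\end{proof}

\subsection{Failure of Existence}

If the jump sizes are very lacunary, the position of a solution records how long each value of $\sigma$ has been used. This lets us embed an ordinary differential equation that has no solution.

\begin{proof}[Proof of Theorem \ref{D}(ii)]
Choose $\eps_k>0$ recursively so that, for every $n$, the sum $\sum_{k>n}5k\eps_k$ is smaller than every non-zero value of $|\sum_{k\le n}\eps_k(c_k+\sqrt2d_k)|$ with integers $|c_k|,|d_k|\le2n$. Let $\mathcal D$ be the set of integer sequences $(a_k,b_k)$ with $|a_k|,|b_k|\le k$ for all large $k$. Such a sequence \emph{represents} the number $\sum_k\eps_k(a_k+\sqrt2b_k)$.

If two sequences represent the same number, their partial sums agree for all large $n$, by the choice of the $\eps_k$. Since $\sqrt2$ is irrational, the sequences eventually agree. So
\[
d(x)=\limsup_{n\to\infty}\frac1{n^2}\sum_{k\le n^2}(a_k^2-b_k^2)
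\]
is well defined for represented $x$. The sets $\{d<0\}$ and $\{d\ge0\}$ are disjoint and analytic. By Lusin's separation theorem there is a Borel function $\sigma:\R\to\{1,\sqrt2\}$ that equals $1$ on the first set and $\sqrt2$ on the second.

Let $X=\sum_k\eps_kY^k$, where the $Y^k$ are independent simple symmetric random walks with jump rate one. Suppose that $Z$ solves \eqref{sde} from $0$; it cannot explode, as $\sigma$ is bounded. Put
\[
a_k(t)=\int_0^t\1_{\{\sigma(Z_{r-})=1\}}\dd Y_r^k,\qquad b_k(t)=Y_t^k-a_k(t),
\]
\[
A_t=\int_0^t\big(\1_{\{\sigma(Z_r)=1\}}-\1_{\{\sigma(Z_r)=\sqrt2\}}\big)\dd r.
\]
By the Borel--Cantelli lemma, $(a_k(t),b_k(t))$ almost surely belongs to $\mathcal D$, and it represents $Z_t$. The processes $a_k^2-b_k^2-A$ are martingales of finite variation without common jumps, so they are orthogonal. Their second moments at time $t$ are bounded uniformly in $k$. Chebyshev's inequality and the Borel--Cantelli lemma give $d(Z_t)=A_t$ almost surely for each $t$.

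By Fubini's theorem, almost surely and for almost every $t$, we have $A_t'=1$ if $A_t<0$ and $A_t'=-1$ if $A_t\ge0$. Then $(A^2)'\le0$ and $A_0=0$, so $A\equiv0$. This contradicts $|A'|=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDK} S. Baguley, L. D\"oring and A. Kyprianou. General path integrals and stable SDEs. \emph{J. Eur. Math. Soc.} 26 (2024). arXiv:2012.07406.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{CZ} Z.-Q. Chen and X. Zhang. Uniqueness of stable-like processes. arXiv:1604.02681.
\bibitem{CGHS} M. Christ, L. Grafakos, P. Honz\'ik and A. Seeger. Maximal functions associated with Fourier multipliers of Mikhlin--H\"ormander type. \emph{Math. Z.} 249 (2005).
\bibitem{ES} H.-J. Engelbert and W. Schmidt. On solutions of one-dimensional stochastic differential equations without drift. \emph{Z. Wahrsch. Verw. Gebiete} 68 (1985).
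\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{Iv} J. Ivanovs. Zooming in on a L\'evy process at its supremum. \emph{Ann. Appl. Probab.} 28 (2018).
\bibitem{Ja} J. Jacod. \emph{Calcul stochastique et probl\`emes de martingales}. Lecture Notes in Mathematics 714, Springer, 1979.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.
\bibitem{Ku} F. K\"uhn. On martingale problems and Feller processes. \emph{Electron. J. Probab.} 23 (2018).
\bibitem{Na} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997).
\bibitem{Saf} M. V. Safonov. Nonuniqueness for second-order elliptic equations with measurable coefficients. \emph{SIAM J. Math. Anal.} 30 (1999).
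\bibitem{SY} P. Salminen and M. Yor. Tanaka formula for symmetric L\'evy processes. In \emph{S\'eminaire de Probabilit\'es XL}, Springer, 2007.
\bibitem{Sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{Sh} M. Sharpe. Zeroes of infinitely divisible densities. \emph{Ann. Math. Statist.} 40 (1969).
\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{Str} D. W. Stroock. Diffusion processes associated with L\'evy generators. \emph{Z. Wahrsch. Verw. Gebiete} 32 (1975).
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.
\bibitem{Ts} H. Tsukada. Tanaka formula for strictly stable processes. \emph{Probab. Math. Statist.} 39 (2019).
\bibitem{XZZ} J. Xiong, J. Zheng and X. Zhou. Unique strong solutions of L\'evy processes driven stochastic differential equations with discontinuous coefficients. arXiv:1612.05875.
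\bibitem{Za} P. A. Zanzotto. On stochastic differential equations driven by a Cauchy process and other stable L\'evy motions. \emph{Ann. Probab.} 30 (2002), 802--825.
\end{thebibliography}

\end{document}
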